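# A short proof of the Lang–Rohrlich conjecture for the three function field gamma functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei determined all algebraic relations among the special values of the arithmetic, geometric and two-variable gamma functions over $\mathbb F_q(\theta)$. His proof rests on the function field analogue of Shimura's conjecture on period symbols. We give a short proof of the full theorem that uses no $t$-motives and quotes no transcendence result. The gamma values are expressed through explicit infinite products in one variable. These products are algebraically independent because of the location of their zeros, and a dimension count transfers the independence to their values.

## 1. Introduction

### The theorem

Let $q$ be a power of a prime $p$. Put $A=\mathbb F_q[\theta]$, $k=\mathbb F_q(\theta)$ and $k_\infty=\mathbb F_q((1/\theta))$, with $|\theta|=q$. Let $\mathbb C_\infty$ be the completed algebraic closure of $k_\infty$, and $\bar k$ the algebraic closure of $k$ in it. Write $\alpha\sim\beta$ if $\alpha/\beta\in\bar k^\times$.

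Let $A_+$ be the set of monic polynomials and $A_{+,N}$ the set of those of degree $N$. Put $\phi(n)=\#(A/n)^\times$. For $x\in k_\infty/A$, let $\{x\}$ be the representative of absolute value less than $1$. Set
$$
\bar D_N=\prod_{j=0}^{N-1}\bigl(1-\theta^{q^j-q^N}\bigr),\qquad B_N(x)=\prod_{a\in A_{+,N}}\Bigl(1+\frac xa\Bigr).
$$
For $y\in\mathbb Z_p$, write $y-1=\sum_{N\ge0}y_Nq^N$ with $0\le y_N<q$. The gamma functions of Goss and Thakur (see [Tha]) are
$$
\Gamma_{\rm ari}(y)=\prod_{N\ge0}\bar D_N^{\,y_N},\qquad
\Gamma_{\rm geo}(x)=\frac1x\prod_{N\ge0}B_N(x)^{-1},\qquad
\Gamma(x,y)=\frac1x\prod_{N\ge0}\bigl(\bar D_NB_N(x)\bigr)^{-y_N}.
$$
Let $n\in A_+$ and $\ell\ge1$. The *special gamma values of level $(n,\ell)$* are the values of these three functions at
$$
x\in\tfrac1nA\setminus(-A_+\cup\{0\}),\qquad y\in\tfrac1{q^\ell-1}\mathbb Z .
$$
Let $E_{n,\ell}$ be the field they generate over $\bar k$.

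**Theorem** ([Wei, Theorem 1.1.1]).

**(a)** *Let $\epsilon_n=1$ if $\deg n>0$, and $\epsilon_n=0$ otherwise. Then*
$$
\operatorname{trdeg}_{\bar k}E_{n,\ell}=r:=1+\Bigl(\ell-\frac1{(q-1)^{\epsilon_n}}\Bigr)\phi(n).
$$

**(b)** *All algebraic relations among special gamma values are explained by the standard monomial relations* (D), (M), (R) *of Lemma 1. Precisely, let $\gamma=(\gamma_1,\dots,\gamma_t)$ be a tuple of special gamma values. The ideal of Laurent polynomials over $\bar k$ vanishing at $\gamma$ is generated by the binomials $Y^\nu-\gamma^\nu$ with $\nu\in\mathbb Z^t$ and $\gamma^\nu\sim1$. Each relation $\gamma^\nu\sim1$, raised to a suitable positive power, is formally a product of integer powers of standard relations.*

### Previous work

Anderson, Brownawell and Papanikolas [ABP] proved the case $\ell=1$, using their linear independence criterion and dual $t$-motives built on cyclotomic curves. Chang, Papanikolas, Thakur and Yu [CPTY] proved the case $n=1$, using Papanikolas's Tannakian theory [Pap].

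Wei proved the general case. He realizes the gamma values as periods of CM dual $t$-motives and applies the analogue of Shimura's conjecture due to Brownawell, Chang, Papanikolas and Wei [BCPW]. That theorem in turn uses the criterion of [ABP], the theory of [Pap], and Hodge–Pink cocharacters. I know of no other proof of the full statement.

### What is new

The contribution is a proof of the Theorem, for all $q$, $n$ and $\ell$, that needs none of this machinery. The upper bound for the transcendence degree is linear algebra (§2). The lower bound has four steps.

1. One explicit power series interpolates all the factors $B_N(x)$, and it has a single zero in the open unit disc (§3).
2. Infinite products of such series are algebraically independent when the zero patterns of their Galois conjugates are linearly independent (§4).
3. A dimension count and the trivial Liouville inequality transfer this independence to their values (§5).
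4. A character sum shows that there are $r$ independent zero patterns (§6).

Steps 1–3 replace all the motivic and transcendence input of the earlier proof. Wei's paper also contains Chowla–Selberg and Deligne–Gross formulas for periods. These are separate statements and are not treated here.

Several ideas come from earlier work.

- The series in §3 is a local form of Anderson's solitons [And] and of the Coleman functions of [ABP, §§5, 6.3]. We prove what we need about it from scratch.
- Deforming a period into a Mahler function is Denis's idea [Den]; see also [Pel]. Estienne [Est], building on work of Adam and Denis, recently used it to reprove Papanikolas's theorem on Carlitz logarithms.
- Lemma 5 is a stripped-down form of Mahler's method; compare [Nis], [Fer], [AF]. The shortest-relation argument in §4 is standard in difference algebra.
- Lemma 2 is a bound of Kubert's type [Kub]. The zero patterns are the diamond brackets of [Tha] and [Wei]. Computing their rank through $L$-values is the Deligne–Koblitz–Ogus method, also used in [Wei].

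### Facts used without proof

We use three textbook facts, all of which also underlie the earlier proof.

**(F1)** (Carlitz; see [Gos, Ch. 3].) One has $\prod_{a\in A_{+,N}}(a/\theta^N)=\bar D_N$. The polynomials $\Psi_N=B_N-1$ satisfy $\Psi_0(x)=x$ and
$$
(\theta^{q^N}-\theta)\Psi_N=\Psi_{N-1}^q-\Psi_{N-1}\qquad(N\ge1).
$$

**(F2)** (Carlitz; see [Gos, Ch. 3] and [Ros, Theorem 12.8].) For the Carlitz period $\tilde\pi\in\mathbb C_\infty^\times$, the function
$$
e(x)=\tilde\pi x\prod_{0\ne a\in A}(1+x/a)
$$
is $\mathbb F_q$-linear with kernel $A$, and $e(\theta x)=\theta e(x)+e(x)^q$. The field $K=k\bigl(e(x):x\in\frac1nA\bigr)$ is finite over $k$. For each $a\in(A/n)^\times$ it has a $k$-automorphism $\sigma_a$ with $\sigma_a e(x)=e(ax)$ for all $x\in\frac1nA$.

**(F3)** Let $\chi$ be a nontrivial primitive Dirichlet character of $A$ with conductor $\mathfrak f$, and put
$$
L(\chi,T)=\sum_{a\in A_+,\ \deg a<\deg\mathfrak f}\chi(a)T^{\deg a}.
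$$
If $\zeta\in\mathbb C$ is a root of unity, then $L(\chi,\zeta)\neq0$ unless $\zeta=1$ and $\chi$ is trivial on $\mathbb F_q^\times$. This follows from the analytic class number formula [Ros, Ch. 14]. It is also immediate from Weil's theorem as recalled in [KR, §3].

## 2. The standard relations and the upper bound

Fix $n$ and $\ell$. A product over $N\equiv c$ runs over the integers $N\ge0$ in the class $c\in\mathbb Z/\ell$. For $x\in k/A$ define
$$
G(x,c)=\prod_{N\equiv c}\bar D_NB_N(\{x\})=\prod_{N\equiv c}\ \prod_{a\in A_{+,N}}\frac{a+\{x\}}{\theta^N},
\qquad g(x,c)=\frac{G(x,c)}{G(0,c)} .
$$
For $0\le c<\ell$ put $\eta_c=1+q^c/(1-q^\ell)$. Then $\eta_c-1=\sum_{N\equiv c}q^N$, so
$$
G(0,c)=\Gamma_{\rm ari}(\eta_c),\qquad G(x,c)\sim\Gamma(\{x\},\eta_c)^{-1}\quad(x\neq0).\tag{1}
$$
Through (1), the following are monomial relations among special gamma values.

**Lemma 1.**

**(D)** *Let $x\in k\setminus(-A_+\cup\{0\})$ and $y\in\frac1{q^\ell-1}\mathbb Z$. For large $N$ the digit $y_N$ depends only on the class $c$ of $N$ modulo $\ell$; call it $d_c$. Then*
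$$
\Gamma_{\rm ari}(y)\sim\prod_cG(0,c)^{d_c},\qquad
\Gamma(x,y)\sim\prod_cG(x,c)^{-d_c},\qquad
\Gamma_{\rm geo}(x)\sim\prod_c\frac{G(0,c)}{G(x,c)}.
$$

**(M)** *For $m\in A_+$ and $x\in k/A$,*
$$
\prod_{x'\in k/A,\ mx'=x}G(x',c)\sim G(x,c+\deg m).
$$

**(R)** *For $0\neq x\in k/A$,*
$$
\prod_c\prod_{\epsilon\in\mathbb F_q^\times}G(\epsilon x,c)\sim1 .
$$

*Proof.* (D) A rational number with denominator $q^\ell-1$ has eventually $\ell$-periodic $q$-adic digits. Also $B_N(x)=B_N(\{x\})$ for $N>\deg x$, because translation by $x-\{x\}$ permutes $A_{+,N}$. So in each formula the two sides differ by finitely many factors in $k^\times$.

(M) Let $d=\deg m$, and take representatives with $|x|<1$ and $0\le c<\ell$. The elements $x'$ are the $(x+b)/m$ with $b\in A$ and $\deg b<d$. As $a$ runs over $A_{+,N}$ and $b$ varies, $am+b$ runs once over $A_{+,N+d}$. So the factor of index $N$ on the left equals the factor of index $N+d$ on the right times $v^{q^N}$, where $v=(\theta^d/m)^{q^d}$. Since $|v-1|<1$, the product $w=\prod_{N\equiv c}v^{q^N}$ converges. It is algebraic, because $w^{1-q^\ell}=v^{q^c}$. The finitely many remaining factors on the right lie in $k^\times$.

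(R) By (F2),
$$
\prod_{c,\epsilon}g(\epsilon x,c)=\frac{e(x)}{\tilde\pi\{x\}}\sim\tilde\pi^{-1}
$$
for every $x\neq0$. So it suffices to prove (R) for $x=1/\theta$. Relation (M) with $m=\theta$ and $x=0$ says
$$
\prod_{\epsilon\in\mathbb F_q^\times}G(\epsilon/\theta,c)\sim\frac{G(0,c+1)}{G(0,c)}.\tag{2}
$$
Now take the product over $c$. ∎

*Comparison with Wei's list.* In part (b) we may enlarge the level so that $\ell\geq2$. Then (D) repackages items (1)–(4) of [Wei, Proposition 5.4.2]. Relations (R) and (M) are items (5) and (6) at $y=\eta_c$, up to translation of the arguments. The case $x=0$ of (M) must be included. It is among the defining relations in [Wei, §4.3], although item (6) is printed only for $x\notin A$.

Put $X=\frac1nA/A$. By (1) and (D), the field $E_{n,\ell}$ is generated over $\bar k$ by the $G(x,c)$ with $x\in X$.

Let $U$ be the $\mathbb Q$-vector space generated by symbols $[x,c]$, for $x\in X$ and $c\in\mathbb Z/\ell$, subject to the additive forms of (M) for $m\mid n$, $x\in mX$, and of (R) for $0\ne x\in X$.

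Let $\Delta=(A/n)^\times\times\mathbb Z/\ell$. Its characters correspond to pairs $(\chi,\zeta)$, where $\chi$ is a character of $(A/n)^\times$ and $\zeta^\ell=1$. Call a pair *exceptional* if $\zeta=1$, $\chi\ne1$, and $\chi$ is trivial on $\mathbb F_q^\times$. There are $\phi(n)/(q-1)^{\epsilon_n}-1$ exceptional pairs, so exactly $r$ pairs are not exceptional.

**Lemma 2.** $\dim U\le r$.

*Proof.* The space $\operatorname{Hom}(U,\mathbb C)$ consists of the functions $f$ on $X\times\mathbb Z/\ell$ that satisfy the defining relations. It is stable under the action $(x,c)\mapsto(ax,c+j)$ of $\Delta$, so it is a direct sum of eigenspaces. Let $f$ be in one of them, say
$$
f(ax,c+j)=\chi(a)\zeta^jf(x,c),
$$
and let $\mathfrak f\in A_+$ be the conductor of $\chi$. We claim that $f(1/\mathfrak f,0)=0$ implies $f=0$.

Every element of $X$ with exact denominator $m$ is $a/m$ for some $a\in(A/n)^\times$. So it suffices to prove $f(1/m,0)=0$ for monic $m\mid n$. We use induction on $\deg m$. The case $m=\mathfrak f$ is the hypothesis.

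If $\mathfrak f\nmid m$, some $a\equiv1\pmod m$ has $\chi(a)\neq1$, and hence $f(1/m,0)=0$.

If $\mathfrak f$ properly divides $m$, choose a monic prime $\mathfrak p\mid m$ with $\mathfrak f\mid m/\mathfrak p$. Relation (M) gives
$$
\sum_{b\bmod m,\ \ b\equiv1\ (\mathrm{mod}\ m/\mathfrak p)}f(b/m,0)=f(\mathfrak p/m,\deg\mathfrak p).
$$
The right side and the terms with $b$ not prime to $m$ vanish by induction. Each other term equals $f(1/m,0)$, since $b\equiv1\pmod{\mathfrak f}$, and $b=1$ gives such a term. This proves the claim.

Thus each eigenspace has dimension at most one. For an exceptional pair, (R) at $x=1/\mathfrak f$ reads $(q-1)\ell f(1/\mathfrak f,0)=0$, so the eigenspace is zero. ∎

The group $\mathbb C_\infty^\times/\bar k^\times$ is a $\mathbb Q$-vector space, and $[x,c]\mapsto G(x,c)$ defines a linear map from $U$ to it. Choose a basis of $U$ among the symbols, and let $T_1,\dots,T_{\dim U}$ be the corresponding values $G(x,c)$. Then $E_{n,\ell}$ is algebraic over $\bar k(T_1,\dots,T_{\dim U})$. Hence
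$$
\operatorname{trdeg}_{\bar k}E_{n,\ell}\le\dim U\le r.\tag{3}
$$

## 3. An interpolating series

Put $u=1/e(1/\theta)$. Since $e(1)=0$, (F2) gives $u^{1-q}=-\theta$. Therefore
$$
|u|<1,\qquad A\subset\mathbb F_q[1/u],\qquad k_\infty\subset\mathbb F_q((u)).
$$
For $x\in k_\infty/A$ write $\{x\}=\sum_{i\ge1}x_i\theta^{-i}$ with $x_i\in\mathbb F_q$. By the product formula for $e$, the number $ue(x)=e(\{x\})/e(1/\theta)$ is $\theta\{x\}$ times an element of $1+\theta^{-1}\mathbb F_q[[1/\theta]]$. Thus
$$
ue(x)\in x_1+u\,\mathbb F_q[[u]].\tag{4}
$$

Define
$$
h_x(z)=\sum_S e(\theta^{\#S}x)\,z^{w(S)},\qquad w(S)=1+(q-1)\sum_{i\in S}q^i,
$$
where $S$ runs over the finite subsets of $\{0,1,2,\dots\}$. The exponents $w(S)$ are distinct. By (4) the coefficients are bounded by $|u|^{-1}$, so $h_x$ converges for $|z|<1$. It is $\mathbb F_q$-linear in $x\in k_\infty/A$. For example, $h_{1/\theta}(z)=z/u$.

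**Lemma 3.** *Let $x\in k_\infty$ with $|x|<1$, and let $N\ge0$.*

1. $1-h_x(u^{q^{N+1}})=B_N(x)$.
2. *If $nx\in A$, then $n^{q^{N+1}}B_N(x)\in A$.*
3. *If $x\ne0$ has leading term $\epsilon\theta^{-s}$, then the only zero of $1-h_x$ in $|z|<1$ is $\epsilon^{-1}u^{q^{1-s}}$. Its multiplicity is $q^{s-1}$.*

*Proof.* Everything follows from two identities:
$$
h_{\theta x}(z^q)=\theta h_x(z^q)+h_x(z)^q,\qquad
h_x(z)=z^{1-q}h_x(z^q)+h_{\theta x}(z^q).
$$
The first is the functional equation of $e$, applied to each coefficient. For the second, split the sum according to whether the index set contains $0$, and use
$$
w(S+1)=qw(S)+1-q,\qquad w(\{0\}\cup(S+1))=qw(S).
$$
For every $N\in\mathbb Z$ put $H_N(x)=h_x(u^{q^{N+1}})$. At $z=u^{q^N}$ we have $z^{1-q}=-\theta^{q^N}$. The second identity, and then its comparison with the first, give
$$
H_N(\theta x)=\theta^{q^N}H_N(x)+H_{N-1}(x),\tag{5}
$$
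$$
(\theta^{q^N}-\theta)H_N(x)=H_{N-1}(x)^q-H_{N-1}(x).\tag{6}
$$

*Part 1.* Equation (6) with $N=0$ shows that $H_{-1}(x)\in\mathbb F_q$. By (4), $H_{-1}(x)=h_x(u)\equiv ue(x)\equiv x_1\pmod u$. So $H_{-1}(x)=x_1$.

Now (5) gives $H_0(\theta x)=\theta H_0(x)+x_1$, while $\{\theta x\}=\theta\{x\}-x_1$. Hence the function $\delta(x)=H_0(x)+\{x\}$ on $k_\infty/A$ satisfies $\delta(\theta x)=\theta\delta(x)$. It is bounded, so it is zero. Thus $H_0(x)=-\Psi_0(x)$ for $|x|<1$. By (6) and (F1), $H_N(x)=-\Psi_N(x)$ for all $N\ge0$.

*Part 2.* Let $\Lambda_N$ be the $A$-module generated by the $H_N(x)$ with $x\in X$. By (5) and $\mathbb F_q$-linearity,
$$
H_N(bx)\equiv b^{q^N}H_N(x)\pmod{\Lambda_{N-1}}\qquad(b\in A,\ x\in X).
$$
Taking $b=n$ gives $n^{q^N}\Lambda_N\subset\Lambda_{N-1}$. Since $\Lambda_{-1}\subset A$ and $1+q+\dots+q^N\le q^{N+1}$, the assertion follows from part 1.

*Part 3.* We have $H_{-s}(x)=x_s$ whenever $s\ge1$ and $|x|\le q^{-s}$. The case $s=1$ was proved above. The induction step is (5), in the form
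$$
H_{-s-1}(x)=H_{-s}(\theta x)-\theta^{q^{-s}}H_{-s}(x).
$$
Put $z_0=\epsilon^{-1}u^{q^{1-s}}$. All exponents $w(S)$ are $\equiv1\pmod{q-1}$, so $h_x(z_0)=\epsilon^{-1}H_{-s}(x)=1$.

By (4) we can write $u(1-h_x(z))=f(u,z)$, with $f\in\mathbb F_q[[T,z]]$ and $f(T,0)=T$. The series $f(\epsilon z^{q^{s-1}},z)\in\mathbb F_q[[z]]$ vanishes at $z_0$. A nonzero series over $\mathbb F_q$ has no zero with $0<|z|<1$, so this series is zero. Therefore
$$
f(T,z)=\bigl(T-\epsilon z^{q^{s-1}}\bigr)f_1(T,z),\qquad f_1\in\mathbb F_q[[T,z]].
$$
Setting $z=0$ gives $f_1(T,0)=1$. Hence $|f_1(u,z)|=1$ for $|z|<1$, and the zeros of $1-h_x$ are those of $u-\epsilon z^{q^{s-1}}$. ∎

## 4. Independence of the functions

For $x\in X$ and $c\in\mathbb Z/\ell$ put
$$
F_{x,c}(z)=\prod_{N\equiv c}\bigl(1-h_x(z^{q^{N+1}})\bigr)\ \in\ 1+zK[[z]].
$$
On each disc $|z|\le\rho<1$ the factors tend uniformly to $1$. So $F_{x,c}$ converges for $|z|<1$, and its zeros are those of its factors. By Lemma 3(1),
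$$
F_{x,c}(u)=g(x,c).
$$
Let $\sigma_a$ act on $K((z))$ through the coefficients. Then $\sigma_ah_x=h_{ax}$, so $\sigma_aF_{x,c}=F_{ax,c}$.

Define the *bracket* $\beta_{x,c}\colon\Delta\to\{0,1\}$ by
$$
\beta_{x,c}(a,j)=1\iff\{ax\}\ne0\text{ has leading term }\theta^{-s}\text{ with }s\equiv j-c\pmod\ell .
$$
Suppose $\{ax\}$ has leading term $\epsilon\theta^{-s}$, so that $1\le s\le\deg n$. By Lemma 3(3), the factor of index $N$ in $F_{ax,c}$ vanishes only at $\epsilon^{-1}u^{1/q^{N+s}}$, with multiplicity $q^{N+s}$. Consequently
$$
\operatorname{ord}_{z=u^{1/q^j}}\ \sigma_aF_{x,c}=q^j\beta_{x,c}(a,j)\qquad\text{for all integers }j\ge\deg n.\tag{7}
$$

**Lemma 4.** *Take $t$ pairs in $X\times\mathbb Z/\ell$, with brackets $\beta_1,\dots,\beta_t$ and products $F_1,\dots,F_t$. If the $\beta_i$ are linearly independent over $\mathbb Q$, then the $F_i$ are algebraically independent over $K(z)$.*

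*Proof.* Let $\mathcal R$ be the $K$-span of $\mathbb F_q[[z]]$ in $K[[z]]$. It is a ring, and it consists of the series with only finitely many distinct coefficients. It contains $K[z]$ and every $h_x$ with $x\in X$. It is stable under each $\sigma_a$ and under $z\mapsto z^q$.

A nonzero series $\sum b_iz^i\in\mathcal R$ has no zeros with $|z|<1$ sufficiently close to $1$. Indeed, if $i$ is the least index at which $|b_i|$ is maximal, then $b_iz^i$ strictly dominates all other terms for such $z$.

Let $\mathcal L\subset K((z))$ be the fraction field of $\mathcal R$, and let $\tau$ be the substitution $z\mapsto z^{q^\ell}$. Applying $\tau$ to $F_i$ removes its first factor, so $\tau F_i\in\mathcal L^\times F_i$.

Suppose the $F_i$ are algebraically dependent over $\mathcal L$. Choose a nontrivial relation
$$
\sum_{\nu\in\mathbb Z^t}b_\nu F^\nu=0,\qquad b_\nu\in\mathcal L,\quad F^\nu=\prod_iF_i^{\nu_i},
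$$
with as few terms as possible. After dividing by one term, we may assume $b_0=1$. Apply $\tau$ and subtract. The result is a shorter relation, so it is trivial, and every term $b_\nu F^\nu$ is fixed by $\tau$. A Laurent series fixed by $\tau$ is constant. Hence $F^\nu\in\mathcal L^\times$ for some $\nu\neq0$.

For each $a$, the series $\sigma_aF^\nu$ then also lies in $\mathcal L^\times$. Since $|u^{1/q^j}|\to1$, it has neither a zero nor a pole at $u^{1/q^j}$ for large $j$. By (7), $\sum_i\nu_i\beta_i(a,j)=0$ for all $a$ and all large $j$. Thus $\sum_i\nu_i\beta_i=0$ on $\Delta$, a contradiction. ∎

## 5. From functions to values

**Lemma 5.** *Let $F_1,\dots,F_t\in1+zK[[z]]$ converge near $0$ and be algebraically independent over $K(z)$. Let $\gamma_1,\dots,\gamma_t\in\mathbb C_\infty^\times$ and $0\neq b\in A$. Suppose that, for infinitely many positive integers $M$,*
$$
b^M\gamma_i/F_i(u^M)\in A\qquad(1\le i\le t).\tag{8}
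$$
*Then $\gamma_1,\dots,\gamma_t$ are algebraically independent over $\bar k$.*

*Proof.* Suppose not. Since $\bar k/k$ is algebraic, $P(\gamma)=0$ for some nonzero $P\in k[Y_1,\dots,Y_t]$, say of total degree $\delta$. Fix a positive integer $\lambda$ with $|u|^\lambda<|u/b^t|$.

For an integer $d>\delta$, let $V$ be the $K$-span of the monomials $\gamma^\nu$ with $0\le\nu_i<d$. The polynomials $Y^\mu P$ with $0\le\mu_i<d-\delta$ give independent linear relations among these monomials. So
$$
\dim_kV\le[K:k]\bigl(d^t-(d-\delta)^t\bigr)=O(d^{t-1}).
$$
For $R\in k[z,Y_1,\dots,Y_t]$ of degree less than $d$ in each variable, consider
$$
\Phi(z)=R\Bigl(z,\frac{\gamma_1}{F_1(z)},\dots,\frac{\gamma_t}{F_t(z)}\Bigr).
$$
This power series converges near $0$, and all its coefficients lie in $V$. The condition $z^{\lambda d}\mid\Phi$ therefore imposes $O(d^t)$ linear equations over $k$ on the $d^{t+1}$ coefficients of $R$. Fix $d$ large enough that there is a solution $R\neq0$, and scale $R$ to have coefficients in $A$.

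Series in $K[[z]]$ that are linearly independent over $K$ remain so over $\mathbb C_\infty$. Hence $z,F_1,\dots,F_t$ are algebraically independent over $\mathbb C_\infty$, and $\Phi\ne0$. So there is a constant $C$ such that
$$
0<|\Phi(u^M)|\le C|u|^{\lambda dM}\qquad\text{for all large }M.
$$
If $M$ satisfies (8), then $(b^t/u)^{dM}\Phi(u^M)$ lies in $A[1/u]=\mathbb F_q[1/u]$. Nonzero elements of this ring have absolute value at least $1$. Thus
$$
|u/b^t|^{dM}\le C|u|^{\lambda dM}
$$
for infinitely many $M$, contradicting the choice of $\lambda$. ∎

**Proposition 6.** *If a family of brackets $\beta_{x,c}$ is linearly independent over $\mathbb Q$, then the corresponding numbers $g(x,c)$ are algebraically independent over $\bar k$.*

*Proof.* By Lemma 4, the corresponding $F_{x,c}$ are algebraically independent over $K(z)$. For $M=q^{\ell m}$ with $m\geq1$, Lemma 3(1) gives
$$
\frac{g(x,c)}{F_{x,c}(u^M)}=\prod_{N\equiv c,\ N<\ell m}B_N(\{x\}).
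$$
Since $\sum_{N<\ell m}q^{N+1}\le2M$, Lemma 3(2) shows that this lies in $n^{-2M}A$. Apply Lemma 5 with $b=n^2$. ∎

## 6. Proof of the Theorem

By (3), part (a) follows once we find $r$ algebraically independent elements of $E_{n,\ell}$.

**Part (a) for $d=\deg n>0$.** By Proposition 6, it suffices to show that the complex span $W$ of the brackets has dimension at least $r$. We have
$$
\beta_{x,c}(aa',j+j')=\beta_{a'x,\,c-j'}(a,j),
$$
so $W$ is stable under translation by $\Delta$. Hence $\dim W$ is the number of pairs $(\chi,\zeta)$ such that
$$
\hat\beta(\chi,\zeta)=\sum_{(a,j)\in\Delta}\beta(a,j)\chi(a)\zeta^{-j}
$$
is nonzero for some $\beta\in W$. We check this for each of the $r$ non-exceptional pairs.

Suppose $\chi\ne1$ has conductor $\mathfrak f$, and regard it as a primitive character modulo $\mathfrak f$. Take $\beta=\beta_{1/\mathfrak f,0}$. Then $\beta(a,j)=1$ exactly when the remainder $a'$ of $a$ modulo $\mathfrak f$ is monic and $j\equiv\deg\mathfrak f-\deg a'\pmod\ell$. So
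$$
\hat\beta(\chi,\zeta)=\frac{\phi(n)}{\phi(\mathfrak f)}\,\zeta^{-\deg\mathfrak f}L(\chi,\zeta),
$$
which is nonzero by (F3).

If $\chi=1$, take $\beta=\sum_{x\in X}\beta_{x,0}$. For $1\le s\le d$, exactly $q^{d-s}$ elements $x\in X$ have $\{x\}$ with leading term $\theta^{-s}$. So
$$
\hat\beta(1,\zeta)=\phi(n)\sum_{s=1}^dq^{d-s}\zeta^{-s}=\phi(n)\,\zeta^{-d}\,\frac{(q\zeta)^d-1}{q\zeta-1}\neq0 .
$$

**Part (a) for $n=1$.** Here $r=\ell$. Apply Proposition 6 at level $(\theta,\ell)$. For $\epsilon\in\mathbb F_q^\times$, the bracket $\beta_{\epsilon/\theta,c}$ is the indicator function of the point $(\epsilon^{-1},c+1)$. So the numbers $g(\epsilon/\theta,c)$ are algebraically independent. Hence so are the $\ell$ products $\prod_\epsilon g(\epsilon/\theta,c)$, for $c\in\mathbb Z/\ell$. By (2),
$$
\prod_{\epsilon\in\mathbb F_q^\times}g(\epsilon/\theta,c)\sim\frac{G(0,c+1)}{G(0,c)^q},
$$
so these products lie in $E_{1,\ell}$. This proves (a).

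**Part (b).** Choose a level $(n,\ell)$ containing $\gamma_1,\dots,\gamma_t$. By (a), equality holds throughout (3). So the numbers $T_1,\dots,T_r$ attached to our basis of $U$ are algebraically independent.

Relation (D) rewrites each monomial $\gamma^\nu$ in terms of the $G(x,c)$, and so assigns to it an element $[\nu]\in U\cong\mathbb Q^r$, additively in $\nu$. We have $\gamma^\nu\sim T^{[\nu]}$, a monomial in the $T_i$ with rational exponents. Such monomials with distinct exponent vectors are linearly independent over $\bar k$, because roots of the $T_i$ are again algebraically independent.

In particular, $\gamma^\nu\sim1$ if and only if $[\nu]=0$. By the definition of $U$, this means that a positive power of the relation $\gamma^\nu\sim1$ is formally a product of integer powers of (D), (M) and (R).

Finally, let $\sum b_\nu Y^\nu$ be a Laurent polynomial over $\bar k$ vanishing at $\gamma$. Group its terms by the value of $[\nu]$. By the linear independence just noted, each group vanishes at $\gamma$ separately. If $\mu$ is an exponent in one group, that group therefore equals
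$$
Y^\mu\sum_{[\nu]=[\mu]}b_\nu\bigl(Y^{\nu-\mu}-\gamma^{\nu-\mu}\bigr),
$$
and each $\gamma^{\nu-\mu}$ here lies in $\bar k^\times$. So the polynomial lies in the ideal generated by the stated binomials. ∎
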